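\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1: #2.}}

\title{Hamilton decompositions of regular bipartite tournaments: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jackson conjectured in 1981 that the edges of every regular orientation of a complete bipartite graph can be partitioned into directed Hamilton cycles. Granet proved this for all sufficiently large orders. We give a short new proof of Granet's theorem, which needs neither Szemer\'edi's regularity lemma nor the robust decomposition lemma of K\"uhn and Osthus. One argument covers both the expanding case and the case close to a blown-up $4$-cycle, and its absorber is built from a gadget on seven vertices.
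\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Which regular digraphs are edge-disjoint unions of Hamilton cycles? Such a partition of the edges is called a \emph{Hamilton decomposition}, and the subject goes back to Walecki's construction for complete graphs of odd order. For oriented graphs, the best known problem is Kelly's conjecture that every regular tournament has a Hamilton decomposition. K\"uhn and Osthus \cite{KO} proved it for large tournaments, as a special case of a theorem on regular robust outexpanders.

\subsection{Partite tournaments}

An \emph{$r$-partite tournament} is an orientation of a complete $r$-partite graph, and a digraph is \emph{regular} if all its in- and outdegrees are equal. Large regular $r$-partite tournaments have Hamilton decompositions when $r\geq 4$ \cite{KOapp}. For $r=3$ there are counterexamples \cite{Granet}, although approximate decompositions exist \cite{DLPPS}. The case $r=2$ is a conjecture of Jackson \cite{Jackson}. Following work of Liebenau and Pehova \cite{LP} on denser bipartite digraphs, Granet settled it for large orders.

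\begin{thm}[\cite{Granet}]\label{thm:Jackson}
There exists $n_0\in\mathbb N$ such that every regular bipartite tournament on at least $n_0$ vertices has a Hamilton decomposition.
\end{thm}

The proof in \cite{Granet} rests on the regularity lemma and on the robust decomposition lemma of \cite{KO}. It treats expanders separately from tournaments close to a blow-up of the directed $4$-cycle, and the latter require a long analysis of the edges which point the wrong way.

We give a much shorter proof. Apart from K\"onig's theorem and standard concentration inequalities, we quote two results: the van der Waerden bound on the number of perfect matchings, and the existence of one Hamilton cycle in a robust outexpander (Theorems~\ref{thm:vdW} and~\ref{thm:KOT}).

\subsection{Frames}

Throughout, $D$ is a regular bipartite digraph on vertex classes $A$ and $B$ of size $n$. We write $D[X,Y]$ for the bipartite graph formed by the edges directed from $X$ to $Y$. The regular bipartite graphs $D[A,B]$ and $D[B,A]$ are the two \emph{sides} of $D$. Expansion is always measured against $n$.

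\begin{definition}[Expander]\label{def:exp}
A bipartite graph $H$ on non-empty classes $X,Y$ of size at most $n$ is an \emph{$\alpha$-expander} if $\delta(H)\geq\alpha n$ and
\begin{equation}\label{eq:exp}
e_H(S,S')\geq \alpha n\min\{|S|,|S'|\}
\end{equation}
for all $S\subseteq X$ and $S'\subseteq Y$ with $|S|+|S'|\geq\max\{|X|,|Y|\}-\alpha n$.
\end{definition}

\begin{definition}[Frame]\label{def:frame}
Let $t\in\{2,4\}$, where $t=4$ is allowed only if $D$ has no $2$-cycles. Consider a set $Z$ of at most $\eps n$ vertices and pairs of vertex sets $(X_i,Y_i)$, called \emph{layers}, indexed by the integers modulo $t$. An edge is \emph{forward} if it goes from $X_i$ to $Y_i$ for some $i$, and \emph{backward} otherwise. These data form an \emph{$(\alpha,\eps)$-frame} for $D$ if the following hold.
\begin{enumerate}[label=(F\arabic*)]
\item The sets $X_i$ with $i$ odd partition $A$, and the sets $Y_i$ with $i$ odd partition $B$. The same holds for even $i$ with $A$ and $B$ interchanged. Moreover, $Y_i\setminus Z=X_{i+1}\setminus Z$ for all $i$.
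\item Each $D[X_i,Y_i]$ is an $\alpha$-expander.
\item Each vertex outside $Z$ is incident to at most $\eps n$ backward edges.
\item If $k:=|X_i|-|Y_i|>0$, then $D[X_i,Y_{i+2}]$ has a subgraph with at least $kn/4$ edges and maximum degree at most $\eps n$.
\end{enumerate}
\end{definition}

A frame with $t=2$ just says that both sides are expanders. A frame with $t=4$ describes a digraph whose edges mostly wind around a blown-up $4$-cycle. Theorem~\ref{thm:Jackson} follows from the next two results. (The symbol $\ll$ is explained in Section~\ref{sec:notation}.)

\begin{thm}\label{thm:frame}
For every $\alpha>0$ there exist $\eps>0$ and $n_0\in\mathbb N$ such that the following holds. If $n\geq n_0$ and $D$ has an $(\alpha,\eps)$-frame, then $D$ has a Hamilton decomposition.
\end{thm}

\begin{lm}\label{lm:structure}
Let $1/n\ll\theta_5\ll\theta_4\ll\dots\ll\theta_1\ll1$. Every regular bipartite tournament on vertex classes of size $n$ has a $(\theta_5/6,0)$-frame or a $(\theta_j/12,\theta_{j+1})$-frame for some $j\in[3]$.
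\end{lm}

\begin{proof}[Proof of Theorem~\ref{thm:Jackson}]
The classes of a regular bipartite tournament have equal size. Choose $\theta_1,\dots,\theta_5$ in turn as in Lemma~\ref{lm:structure}, with each $\theta_{j+1}$ at most the constant $\eps$ given by Theorem~\ref{thm:frame} for $\alpha=\theta_j/12$. A frame remains a frame when $\eps$ is increased. So, for large $n$, Theorem~\ref{thm:frame} applies to each outcome of Lemma~\ref{lm:structure}.
\end{proof}

If $D$ has degree at least $(1/2+c)n$, then both sides are $c/2$-expanders. Thus Theorem~\ref{thm:frame} also recovers the conjecture of Liebenau and Pehova \cite{LP} on such digraphs, first proved in \cite{Granet}.

\subsection{Relation to earlier methods}

Several ideas below come from \cite{Granet}: the two possible structures of a bipartite tournament, partitions which minimise the number of backward edges, and the completion of a matching on one side to a Hamilton cycle using the other side. From \cite{KO} we take the plan of driving the leftover into a structured subgraph, and the merging of cycles one bipartite pair at a time. Switches between $1$-factors along copies of $C_4$ and $K_{2,3}$ also appear there, and our gadget combines one switch of each kind. Exchanging two vertices with common neighbours is familiar from amalgamation arguments \cite{Hilton}.

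Finding a factor with few cycles by a permanent estimate, and repairing it from a reserve, follows Frieze and Krivelevich \cite{FK}; a sparingly used expanding reserve is also central to \cite{GGKLO}. Versions of Lemma~\ref{lm:sample}(i) are given in \cite{GGKLO} and, without the regularity lemma, by DeBiasio \cite{DeB}. We include a short proof by a sampling argument in the style of \cite{GGR}.

The saving comes from the way these ideas are combined. We confine the leftover to small vertex sets by passing it between the two sides, after which the absorber can be built greedily. Also, we never need to decompose the backward edges in advance.

\subsection{Organisation}

Section~\ref{sec:sketch} outlines the argument, and Sections~\ref{sec:notation} and~\ref{sec:prelim} contain notation and tools. Lemma~\ref{lm:structure} is proved in Section~\ref{sec:structure}. We complete matchings to Hamilton cycles in Section~\ref{sec:complete}, construct the reserved graphs in Section~\ref{sec:reserve}, and build the absorber in Section~\ref{sec:absorber}. Theorem~\ref{thm:frame} is derived in Section~\ref{sec:proof}.

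\section{Proof overview}\label{sec:sketch}

\subsection{Passing the leftover between the sides}

A Hamilton cycle of $D$ consists of one perfect matching from each side. K\"onig's theorem splits a regular subgraph of a side into perfect matchings with nothing left over, but gives little control over them. We therefore accept such matchings on one side and choose their partners on the other.

We reserve sparse regular graphs $\Gamma_1\subseteq D[B,A]$ and $\Gamma_2\subseteq D[A,B]$, together with some absorbers, and then proceed in three rounds.
\begin{enumerate}[(1)]
\item Split the rest of $D[B,A]$ into perfect matchings and complete them using the rest of $D[A,B]$. A very sparse regular subgraph of $D[A,B]$ remains.
\item Split this subgraph into perfect matchings and complete them using $\Gamma_1$.
\item Split what remains of $\Gamma_1$ and complete the matchings using $\Gamma_2$.
\end{enumerate}
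The leftover now lies in $\Gamma_2$, whose shape we chose in advance. We partition the vertices into small \emph{blocks} and place every edge of $\Gamma_2$ inside a block. We choose $\Gamma_1$ so that each of its perfect matchings joins up the blocks, which makes the third round possible.

\subsection{Absorbing a matching in a block}

The leftover splits into perfect matchings of single blocks. An absorber for a block consists of two Hamilton cycles and a system of paths which forms a $1$-factor with any such matching. The paths are connected by gadgets. Switching a gadget merges two cycles of the $1$-factor, while in the two Hamilton cycles it merely interchanges two vertices. As a block is small, there is room to embed all the gadgets greedily.

\subsection{Backward edges}

When $t=4$, the two layers of a side may be out of balance by some number $k$, and then every perfect matching needs $k$ backward edges. But the same count shows that every $d$-regular spanning subgraph of the side has at least $kd$ backward edges of the required kind. This is enough to choose $k$ of them greedily whenever we need a new matching.

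\section{Notation}\label{sec:notation}

Paths and cycles are directed. A \emph{linear forest} is a union of vertex-disjoint paths, and a \emph{$1$-factor} is a spanning union of vertex-disjoint cycles. We use undirected terminology for subgraphs of a side, while remembering the directions of their edges. We write $e_G(S,S')$ for the number of edges of $G$ from $S$ to $S'$. The graph $G\setminus H$ is obtained by deleting the edges of $H$, and $G-W$ by deleting the vertices of $W$. A pair $(X,Y)$, or a bipartite graph on these classes, is \emph{balanced} if $|X|=|Y|$.

A \emph{$p$-random subset} contains each element independently with probability $p$. \emph{With high probability} means with probability tending to $1$ as $n\to\infty$. We write $a\ll b$ if $a$ is positive and sufficiently small in terms of $b$; the constants in a hierarchy are chosen from right to left. Let $[m]:=\{1,\dots,m\}$.

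\section{Preliminaries}\label{sec:prelim}

\subsection{Quoted results}

K\"onig's theorem says that a bipartite graph of maximum degree $\Delta$ is a union of $\Delta$ edge-disjoint matchings. These are perfect if the graph is regular. We use Chernoff's bound in the form $\mathbb P(|W-mp|\geq x)\leq2\exp(-2x^2/m)$ for $W\sim\mathrm{Bin}(m,p)$.

\begin{thm}[Egorychev \cite{Ego}, Falikman \cite{Fal}]\label{thm:vdW}
A $d$-regular bipartite graph on classes of size $n$ has at least $(d/n)^nn!$ perfect matchings.
\end{thm}

A digraph on $m$ vertices is a \emph{robust $(\nu,\tau)$-outexpander} if, for every vertex set $S$ with $\tau m\leq|S|\leq(1-\tau)m$, at least $|S|+\nu m$ vertices have at least $\nu m$ inneighbours in $S$. Lo and Patel \cite{LoP} gave a proof of the next theorem which avoids the regularity lemma.

\begin{thm}[K\"uhn, Osthus, and Treglown \cite{KOT}]\label{thm:KOT}
Let $1/m\ll\nu\ll\tau\ll\eta<1$. Every robust $(\nu,\tau)$-outexpander on $m$ vertices with all in- and outdegrees at least $\eta m$ has a Hamilton cycle.
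\end{thm}

\subsection{Expanders}

An $\alpha$-expander is also an $\alpha'$-expander for every $\alpha'<\alpha$.

\begin{fact}\label{fact:exp}
Let $H$ be a bipartite graph on classes $X,Y$.
\begin{enumerate}[\rm(i)]
\item If $H$ is an $\alpha$-expander, then deleting at most $\alpha n/4$ vertices and at most $\alpha n/4$ edges at each vertex leaves an $\alpha/2$-expander.
\item If $\delta(H)\geq3\lambda n$ and $\alpha\leq\lambda$, then in Definition~\ref{def:exp} it suffices to consider sets with $|S|,|S'|\geq\lambda n$.
\end{enumerate}
\end{fact}

\begin{proof}
Part (i) is immediate. For (ii), suppose for instance that $|S|<\lambda n$. Then $|Y\setminus S'|\leq|S|+\alpha n\leq2\lambda n$, so each vertex of $S$ has at least $\lambda n$ neighbours in $S'$.
\end{proof}

\begin{lm}\label{lm:stable}
Let $\beta\ll\alpha\leq1$. Suppose that $H'$ is obtained from an $\alpha$-expander $H$ by adding or deleting at most $\beta n$ vertices, deleting at most $\beta n^2$ edges, and adding any edges. If $\delta(H')\geq\alpha n/2$, then $H'$ is an $\alpha/6$-expander.
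\end{lm}

\begin{proof}
By Fact~\ref{fact:exp}(ii), we need only consider sets $S,S'$ as in Definition~\ref{def:exp} with $m:=\min\{|S|,|S'|\}\geq\alpha n/6$. After discarding the new vertices from them, we may apply \eqref{eq:exp} in $H$. Hence $e_{H'}(S,S')\geq\alpha n(m-\beta n)-\beta n^2\geq\alpha nm/6$.
\end{proof}

\begin{lm}[Sampling]\label{lm:sample}
Let $1/n\ll\beta\ll\alpha,p\leq1$ and let $H$ be an $\alpha$-expander on classes $X,Y$.
\begin{enumerate}[\rm(i)]
\item Let $X_*\subseteq X$ and $Y_*\subseteq Y$ be $p$-random subsets, which may depend on each other. With high probability, $H[X',Y']$ is a $\beta$-expander for all $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'\triangle X_*|,|Y'\triangle Y_*|\leq\beta n$.
\item With high probability, a $p$-random subset of $E(H)$ forms a $\beta$-expander on $X,Y$ of maximum degree at most $2pn$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $\lambda:=p\alpha/4$ and choose $\beta\ll1/q\ll\zeta\ll\alpha,p$ with $q\in\mathbb N$.

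(i) For each $J\subseteq X$ with $|J|\leq q$, define
\[Y_J:=Y\setminus N_H(J)\quad\text{and}\quad X_J:=\{x\in X: |N_H(x)\cap Y_J|\leq\zeta n\}.\]
There are polynomially many sets of the form $X$, $Y$, $X_J$, $Y_J$, or $N_H(v)$. By Chernoff's bound, with high probability each such set $W$ contains $p|W|\pm\beta n$ vertices of $X_*\cup Y_*$. Assume this, and let $X',Y'$ be as in (i). Then each $W$ contains $p|W|\pm2\beta n$ vertices of $X'\cup Y'$. In particular, $\delta(H[X',Y'])\geq3\lambda n$.

If $H[X',Y']$ is not a $\beta$-expander, then Fact~\ref{fact:exp}(ii) gives $S\subseteq X'$ and $S'\subseteq Y'$ with
\[|S|,|S'|\geq\lambda n,\qquad |S|+|S'|\geq\max\{|X'|,|Y'|\}-\beta n,\qquad e_H(S,S')<\beta n^2.\]
Form $J$ by choosing $q$ vertices of $S$ independently and uniformly. Then $\mathbb E|S'\setminus Y_J|\leq q\beta n/\lambda$. Writing $a_y:=|N_H(y)\cap S|/|S|$, we also have
\[\zeta n\,\mathbb E|S\setminus X_J|\leq\mathbb E\,e_H(S,Y_J)=|S|\sum_{y\in Y}a_y(1-a_y)^q\leq n^2/q.\]
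So some $J$ satisfies $|S\setminus X_J|+|S'\setminus Y_J|\leq\zeta n$. It follows that $p|X_J|\geq|S|-2\zeta n$ and $p|Y_J|\geq|S'|-2\zeta n$. Hence $|X_J|,|Y_J|\geq\alpha n/5$ and $|X_J|+|Y_J|\geq\max\{|X|,|Y|\}-\alpha n$. Now \eqref{eq:exp} gives $e_H(X_J,Y_J)\geq\alpha^2n^2/5$, whereas the definition of $X_J$ gives $e_H(X_J,Y_J)\leq\zeta n^2$, a contradiction.

(ii) With high probability all degrees lie between $3\lambda n$ and $2pn$. Each of the at most $4^n$ pairs $S,S'$ left by Fact~\ref{fact:exp}(ii) spans at least $\alpha\lambda n^2$ edges of $H$. It retains fewer than $\beta n^2$ of them with probability $\exp(-\Omega(n^2))$, so a union bound finishes the proof.
\end{proof}

\subsection{Closing a linear forest}

\begin{lm}\label{lm:close}
Let $1/n\ll\alpha\leq1$. Every balanced $\alpha$-expander has a perfect matching. Moreover, let $H_1,\dots,H_h$ be vertex-disjoint balanced $\alpha$-expanders, with the edges of $H_j$ directed from $X^j$ to $Y^j$. Let $Q$ be a linear forest spanning $A\cup B$, whose paths have $\bigcup_jY^j$ as their set of first vertices and $\bigcup_jX^j$ as their set of last vertices. Suppose that joining $i$ to $j$ whenever a path of $Q$ goes from $Y^i$ to $X^j$ gives a connected graph on $[h]$. Then $Q$ can be completed to a Hamilton cycle using edges of $H_1,\dots,H_h$.
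\end{lm}

\begin{proof}
Let $H$ be an $\alpha$-expander on classes $X,Y$ of size $m$, and let $\pi\colon Y\to X$ be a bijection. Form a digraph on $X$ with an edge $x\pi(y)$ for each $xy\in E(H)$, omitting loops. Its in- and outdegrees are at least $\alpha m/2$. We claim that it is a robust $(\nu,\tau)$-outexpander, where $1/n\ll\nu\ll\tau\ll\alpha$. Otherwise, some $S\subseteq X$ with $\tau m\leq|S|\leq(1-\tau)m$ fails to expand. Then there is $S'\subseteq Y$ with $|S'|\geq m-|S|-\nu m$ in which each vertex has at most $\nu m+1$ neighbours in $S$. But \eqref{eq:exp} gives $e_H(S,S')\geq\alpha\tau m^2/2>(\nu m+1)m$, a contradiction.

By Theorem~\ref{thm:KOT}, $H$ therefore has a perfect matching which forms a single cycle with the edges $y\pi(y)$. This proves the first assertion.

Add a perfect matching of each $H_j$ to $Q$ to obtain a $1$-factor. For each $j$ in turn, delete the matching of $H_j$. The cycles which used it break into paths from $Y^j$ to $X^j$. By the above, another perfect matching of $H_j$ joins these paths into one cycle. This operation only merges cycles, so at the end each $X^j\cup Y^j$ lies on a single cycle. The connectivity assumption shows that all these cycles coincide, and every cycle meets some $X^j$.
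\end{proof}

\section{Finding a frame: proof of Lemma~\ref{lm:structure}}\label{sec:structure}

\begin{proof}[Proof of Lemma~\ref{lm:structure}]
Let $D$ be the tournament. Its degree is $n/2$.

\medskip\noindent\textbf{Case 1: $e_D(S,S')\geq\theta_5n^2$ for all $S\subseteq A$ and $S'\subseteq B$ of size $n/2$.}
For such sets, $e_D(S',S)=n^2/4-e_D(S,S')=e_D(S,B\setminus S')$, so the same condition holds on the other side. Let $\alpha:=\theta_5/6$, and consider sets $S,S'$ in opposite classes with $|S|+|S'|\geq(1-\alpha)n$. If the larger has size at least $(1/2+\alpha)n$, then each vertex of the smaller has at least $\alpha n$ neighbours in it, in either side. Otherwise both sets have size at least $(1/2-2\alpha)n$, and $e_D(S,S')\geq\theta_5n^2-2\alpha n^2\geq\alpha n^2$. So both sides are $\alpha$-expanders, and we take $t=2$ and $Z=\emptyset$.

\medskip\noindent\textbf{Case 2: $e_D(U_1,U_4)<\theta_5n^2$ for some $U_1\subseteq A$ and $U_4\subseteq B$ of size $n/2$.}
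Let $U_3:=A\setminus U_1$ and $U_2:=B\setminus U_4$. Since $D$ is a regular bipartite tournament, the four numbers $e_D(U_{i+1},U_i)$ are equal. Start with the layers $(X_i,Y_i):=(U_i,U_{i+1})$. Put $\mu:=3\sqrt{\theta_5}$ and let $Z$ be the set of vertices incident to more than $\mu n$ backward edges. Then $|Z|\leq\mu n$.

We will move vertices of $Z$ between the two layers of a side, treating the sides separately. Whichever moves we make, (F1) holds, vertices outside $Z$ are incident to at most $2\mu n$ backward edges, and each $D[X_i,Y_i]$ misses at most $2\mu n^2$ of its possible edges.

First move vertices of $Z$ so as to minimise the number of backward edges. Then every vertex is incident to at most $n/4$ backward edges of each side. For a given side, choose $i$ such that $k:=|X_i|-|Y_i|\geq0$, and note that $k\leq\mu n$. By regularity, $C:=D[X_i,Y_{i+2}]$ has at least $kn/2$ edges. Let $W_j$ be the set of vertices of degree more than $\theta_jn$ in $C$, so that $W_1\subseteq\dots\subseteq W_4\subseteq Z$. At most one $j\in[3]$ satisfies $|W_j|<k\leq|W_{j+1}|$. Fix $j\in[3]$ for which this fails on both sides.

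If $|W_j|\geq k$, move $k$ vertices of $W_j$ to the other layer of the side. Both layers become balanced, so (F4) is void on this side. Otherwise $|W_{j+1}|<k$, and we make no further moves. Then $C-W_{j+1}$ has at least $kn/2-kn/4$ edges and maximum degree at most $\theta_{j+1}n$, as (F4) requires.

Finally, each layer has minimum degree at least $\theta_jn/2$. Subsets $S,S'$ of its two classes with $|S|,|S'|\geq\theta_jn/6$ span at least $|S||S'|-2\mu n^2\geq|S||S'|/2$ edges. By Fact~\ref{fact:exp}(ii), each layer is a $\theta_j/12$-expander.
\end{proof}

\section{Completing perfect matchings to Hamilton cycles}\label{sec:complete}

From now on, $D$ has a fixed $(\alpha,\eps)$-frame. The \emph{excess} of a side is the number $k=\big||X_i|-|Y_i|\big|$, for any layer of that side. Its \emph{pool} is a fixed subgraph as in (F4), taken to be empty if $k=0$. A pool has at most $\eps n^2$ edges, so $k\leq4\eps n$. By (F3), each side has at most $2\eps n^2$ backward edges. If $t=2$, there are no backward edges and $k=0$.

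\subsection{Flexible graphs}

\begin{definition}[Splitting]
A \emph{splitting} of a side $D[X,Y]$ is a list of pairs $(X^1,Y^1),\dots,(X^h,Y^h)$, called \emph{parts}, each contained in a layer, such that the $X^j$ partition $X$ and the $Y^j$ partition $Y$. If $t=2$, we require all parts to be balanced. If $t=4$, we require the first two parts to lie in different layers and the others to be balanced. The \emph{trivial splitting} consists of the layers of the side. An edge of the side is \emph{crossing} if it does not lie within a part.
\end{definition}

\begin{definition}[Flexible graph, linking matching]
Fix a splitting of $D[X,Y]$. A regular spanning subgraph $\Gamma$ of $D[X,Y]$ is \emph{$\varphi$-flexible} if each $\Gamma[X^j\setminus Z,Y^j\setminus Z]$ is a $\varphi$-expander, and each crossing edge of $\Gamma$ is backward and joins the first two parts.

A perfect matching $N$ of $D[Y,X]$ \emph{links} the splitting if joining $i$ to $j$ whenever $N-Z$ has an edge from $Y^i$ to $X^j$ gives a connected graph on $[h]$.
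\end{definition}

A $\varphi$-flexible graph has degree at least $\varphi n$, and its splitting has $h\leq1/\varphi$ parts. By Fact~\ref{fact:exp}(i), it remains $\varphi/2$-flexible when at most $\varphi n/4$ perfect matchings are removed. The definition says little about $Z$, so we place these vertices anew each time we use a flexible graph.

\begin{lm}\label{lm:adjust}
Let $1/n\ll\eps\ll\varphi$ and let $\Gamma$ be $d$-regular and $\varphi$-flexible. After moving some vertices of $Z$ between the first two parts, and possibly interchanging these parts, the following hold.
\begin{enumerate}[\rm(i)]
\item Each vertex is incident to at most $d/2$ crossing edges of $\Gamma$, and each vertex outside $Z$ to at most $2\eps n$.
\item Each $\Gamma[X^j,Y^j]$ is a $\varphi/6$-expander.
\item The number $\kappa:=|X^1|-|Y^1|$ satisfies $0\leq\kappa\leq5\eps n$. Every perfect matching of $\Gamma$ has exactly $\kappa$ more edges from $X^1$ to $Y^2$ than from $X^2$ to $Y^1$.
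\end{enumerate}
If $t=2$, then nothing is moved, there are no crossing edges, and $\kappa=0$.
\end{lm}

\begin{proof}
Choose the moves to minimise the number of crossing edges of $\Gamma$. This gives (i) for vertices in $Z$; for the others, use (F3) and $|Z|\leq\eps n$. Then (ii) follows from Lemma~\ref{lm:stable}. We have $|\kappa|\leq k+|Z|$, where $k$ is the excess, and we may order the two parts so that $\kappa\geq0$. The last assertion of (iii) follows by counting the vertices of the first part.
\end{proof}

\subsection{Completing one matching}

Part (ii) of the next lemma shows that an almost suitable matching can be repaired using few edges of a flexible graph.

\begin{lm}[Completion]\label{lm:complete}
Let $1/n\ll\eps\ll\zeta\ll\eta,\varphi\leq1$. Fix a splitting of $D[X,Y]$, a $\varphi$-flexible graph $\Gamma$, and a perfect matching $N$ of $D[Y,X]$ which links the splitting.
\begin{enumerate}[\rm(i)]
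\item There is a perfect matching $M\subseteq\Gamma$ such that $M\cup N$ is a Hamilton cycle.
\item Suppose that the splitting is trivial. Let $M_0$ be a perfect matching of $D[X,Y]$ with at most $\zeta n$ backward edges such that $M_0\cup N$ has at most $\zeta n$ cycles. Then there is a perfect matching $M\subseteq\Gamma\cup M_0$ with $|M\setminus M_0|\leq\eta n$ such that $M\cup N$ is a Hamilton cycle.
\end{enumerate}
\end{lm}

\begin{proof}
Let $d$ be the degree of $\Gamma$ and adjust the parts using Lemma~\ref{lm:adjust}. Fix a set $N_0$ of at most $h-1$ edges of $N-Z$ which already connect the parts.

\step1{Choosing the crossing edges}
We find a matching $P\subseteq\Gamma[X^1,Y^2]$ of size $\kappa$ which avoids $V(N_0)$ and is such that $N\cup P$ is a linear forest. We may assume that $\kappa>0$, so $D$ has no $2$-cycles. By K\"onig's theorem and Lemma~\ref{lm:adjust}(iii), there are at least $\kappa d$ edges to choose from.

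Suppose that $i<\kappa$ edges have been chosen. By Lemma~\ref{lm:adjust}(i), at most $id$ candidates meet a chosen edge, and at most $4h\eps n$ meet $V(N_0)$. Any other candidate closes a cycle only if it joins the ends of a path of the current forest. That path must contain a chosen edge, as $D$ has no $2$-cycles, so there are at most $i$ such candidates. Since
\[id+4h\eps n+i\leq(\kappa-1)d+4h\eps n+5\eps n<\kappa d,\]
we can continue.

\step2{Proof of (i)}
The graphs $\Gamma[X^j,Y^j]-V(P)$ are balanced $\varphi/12$-expanders, and each edge of $N_0$ is a component of $N\cup P$. Apply Lemma~\ref{lm:close} with $Q=N\cup P$.

\step3{Proof of (ii)}
Let $R_0\subseteq M_0$ consist of one edge from each cycle of $M_0\cup N$, all backward edges of $M_0$, and all edges of $M_0$ which meet $Z$, $V(N_0)$, or a path of $N\cup P$ containing an edge of $P$. Then $|R_0|\leq3\zeta n$. Let $R$ be the union of $R_0$ and an $\eta/2$-random subset of $M_0$, and put
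\[Q:=N\cup P\cup(M_0\setminus R).\]
The paths of $N\cup P$ which contain an edge of $P$ are components of $Q$, and so are the edges of $N_0$. Every cycle of $M_0\cup N$ has been broken. Hence $Q$ is a spanning linear forest.

The ends of its paths form the set $W:=V(R)\setminus V(P)$. Each edge of $M_0\setminus R$ lies within a part, so every pair $(X^j\cap W,Y^j\cap W)$ is balanced. Its classes differ from $\eta/2$-random subsets of $X^j$ and $Y^j$ in at most $4\zeta n$ vertices. Choose $\zeta\ll\beta\ll\eta,\varphi$. By Lemma~\ref{lm:sample}(i) and Chernoff's bound, with high probability these pairs induce $\beta$-expanders in $\Gamma$ and $|R|\leq\eta n$. Lemma~\ref{lm:close} now completes $Q$ to a Hamilton cycle $M\cup N$, and $|M\setminus M_0|\leq|R|$.
\end{proof}

\subsection{Completing many matchings}

In this subsection, all splittings are trivial.

\begin{lm}\label{lm:link}
Let $1/n\ll\eps\ll\varphi$. Every $\varphi$-flexible graph $\Gamma$ decomposes into perfect matchings which link the trivial splitting of the other side.
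\end{lm}

\begin{proof}
If $t=2$, every perfect matching is linking, so assume that $t=4$. Call an edge \emph{good} if it is forward and avoids $Z$. By (F1), every perfect matching with a good edge is linking. Fix $v\notin Z$. At most $2\eps n$ edges at $v$ are not good. We cover them one at a time by removing perfect matchings which have a good edge. After that, any decomposition given by K\"onig's theorem will do.

Let $e$ be the next edge to be covered. The current graph is $\varphi/2$-flexible, so we may apply Lemma~\ref{lm:adjust} to it. By K\"onig's theorem, $e$ lies in a perfect matching of this graph. That matching has a subset $P\ni e$ of size at most $\kappa+2$ with exactly $\kappa$ more edges from $X^1$ to $Y^2$ than from $X^2$ to $Y^1$. Deleting $V(P)$ turns both parts into balanced $\varphi/24$-expanders, and we add a perfect matching of each to $P$. In the resulting perfect matching, all but at most $|P|+|Z|$ edges are good.
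\end{proof}

\begin{lm}[Approximate decomposition]\label{lm:approx}
Let $1/n\ll\eps\ll\varphi$. Let $G$ be an $(\ell+2d)$-regular spanning subgraph of $D[X,Y]$ which contains a $d$-regular $\varphi$-flexible graph $\Gamma$. Let $N_1,\dots,N_\ell$ be linking perfect matchings of $D[Y,X]$. Then $G$ contains edge-disjoint perfect matchings $M_1,\dots,M_\ell$ such that each $M_i\cup N_i$ is a Hamilton cycle and $G\setminus\bigcup_iM_i$ is $\varphi/6$-flexible.
\end{lm}

\begin{proof}
Choose $\eps\ll\zeta\ll\eta\ll\varphi$. We construct the $M_i$ in turn. Throughout, the unused edges of $G$ are partitioned into a $d$-regular graph $\Gamma'$ and a regular graph $H$ of degree at least $d$. Initially $\Gamma'=\Gamma$, and each step removes at most $\eta n$ edges from $\Gamma'$. Thus $\Gamma'$ always contains all but $\eta n^2$ edges of $\Gamma$. Moreover, in $\Gamma'$ each vertex outside $Z$ has at least $d-2\eps n$ neighbours outside $Z$ in its own layer. By Lemma~\ref{lm:stable}, $\Gamma'$ is always $\varphi/6$-flexible.

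Consider step $i$, and let $M$ be a uniformly random perfect matching of the complete bipartite graph from $X$ to $Y$. The number $c$ of cycles of $M\cup N_i$ is distributed as the number of cycles of a random permutation of $[n]$. The identity $\mathbb E\,x^c=x(x+1)\cdots(x+n-1)/n!$ gives $\mathbb E\,n^c\leq4^n$, so
\[\mathbb P(c\geq\zeta n)\leq4^nn^{-\zeta n}.\]
With $r:=\lceil\zeta n\rceil$, the probability that $M$ contains at least $r$ backward edges of $D$ is at most
\[\binom{\lfloor2\eps n^2\rfloor}{r}\frac{(n-r)!}{n!}\leq\Big(\frac{6\eps n^2}{r}\cdot\frac2n\Big)^r\leq\Big(\frac{12\eps}{\zeta}\Big)^{\zeta n}.\]
These two bounds sum to less than $\varphi^n$, while $\mathbb P(M\subseteq H)\geq\varphi^n$ by Theorem~\ref{thm:vdW}. So $H$ contains a matching $M_0$ as in Lemma~\ref{lm:complete}(ii). Let $M_i\subseteq\Gamma'\cup M_0$ be given by that lemma. Replace $H$ by $H\setminus M_0$ and $\Gamma'$ by $(\Gamma'\cup M_0)\setminus M_i$.

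At the end, the unused edges form a regular graph containing $\Gamma'$, and this graph is $\varphi/6$-flexible.
\end{proof}

\section{Constructing flexible graphs and blocks}\label{sec:reserve}

\subsection{Sparse flexible graphs}

We obtain sparse flexible graphs by extending a random subgraph to a regular one.

\begin{lm}\label{lm:reserve}
Let $1/n\ll\eps\ll\varphi\ll\gamma\ll\beta\leq1$ and $d:=\lceil\gamma n\rceil$. Fix a splitting of a side of excess $k$. Let $H$ be a spanning subgraph of this side in which every part induces a $\beta$-expander. Suppose that $H$ contains at least $\beta kn$ pool edges joining the first two parts. Then $H$ has a $d$-regular $\varphi$-flexible subgraph with exactly $kd$ backward edges.
\end{lm}

\begin{proof}
Apply Lemma~\ref{lm:sample}(ii) in each part with $p=\gamma^2/4$. This gives a graph $R\subseteq H$ with no crossing edges and maximum degree at most $\gamma^2n/2$, in which each part induces a $6\varphi$-expander. Decompose $R$ by K\"onig's theorem and cut each matching into at most $2/\gamma$ pieces. In this way we partition $R$ into matchings $R_1,\dots,R_d$ (possibly empty) of size at most $\gamma n$.

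We choose $d$ edge-disjoint perfect matchings of $H$ in turn. For the $i$th, first choose a matching $P$ of $k$ unused pool edges joining the first two parts. This can be done greedily, since at least $(\beta n-d)k$ such edges are unused and each meets at most $2\eps n$ of them. Add all unused edges of $R_i$ which avoid $V(P)$. On the uncovered vertices, the unused edges of each part form a balanced $\beta/2$-expander. Add a perfect matching of each.

Let $\Gamma$ be the union of the $d$ matchings. It contains all but at most $2kd\leq8\eps n^2$ edges of $R$, and $\Gamma[X^j\setminus Z,Y^j\setminus Z]$ has minimum degree at least $d-2\eps n$ for each $j$. By Lemma~\ref{lm:stable}, $\Gamma$ is $\varphi$-flexible.
\end{proof}

\subsection{Blocks}

Write $k^+$ and $C^+$ for the excess and pool of $D[A,B]$, and $k^-$ and $C^-$ for those of $D[B,A]$.

\begin{lm}\label{lm:blocks}
Let $1/n\ll\eps\ll\beta\ll1/b\ll\alpha$, where $b\in\mathbb N$. There is a partition of $A\cup B$ into \emph{blocks} $V_1,\dots,V_b$ of size at most $3n/b$ with the following properties.
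\begin{enumerate}[label=\rm(B\arabic*)]
\item The pairs $(X_i\cap V_j,Y_i\cap V_j)$ with $i$ odd, ordered first by $j$ and then by $i$, form a splitting of $D[A,B]$, called the \emph{block splitting}. Each part induces a $\beta$-expander in $D[A,B]$.
\item The block $V_1$ spans at least $\beta k^+n$ edges of $C^+$. Each of $V_2$ and $V_3$ spans at least $\beta k^-n$ edges of $C^-$.
\item For all $i$ and $j$, each vertex of $X_i$ has at least $\beta n$ outneighbours in $Y_i\cap V_j$.
\end{enumerate}
In particular, $|V_j\cap A|=|V_j\cap B|$ for all $j$.
\end{lm}

\begin{proof}
Assign the vertices to blocks independently and uniformly at random. With high probability, the conclusion of Lemma~\ref{lm:sample}(i) holds for each pair in (B1). Also, with high probability each block contains a $1/b$ proportion, up to $\eps n/2$ vertices, of every $X_i$, every $Y_i$, and every forward outneighbourhood.

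If $C$ is a non-empty pool, then $e(C)\geq n/4$. The number of its edges inside a given block has mean $e(C)/b^2$ and variance at most $2\eps n\,e(C)$. By Chebyshev's inequality, this number is less than $e(C)/(2b^2)$ with probability at most $32\eps b^4$. Fix a partition with all the preceding properties, in which this does not happen for any pool or block.

The classes of each pair in (B1) differ in size by at most $5\eps n$. For each pair with $j\geq2$, move the surplus vertices of the larger class to $V_1$, choosing those of smallest degree in $C^-$. Each class has at least $\alpha n/(2b)$ vertices, so a block loses at most $20\eps b\,e(C^-)/\alpha\leq e(C^-)/(4b^2)$ edges of $C^-$. This proves (B2). At most $10b\eps n$ vertices were moved, so the other properties follow too.
\end{proof}

\section{The absorber}\label{sec:absorber}

\subsection{Short paths and prescribed edges}

In the next two lemmas, $1/n\ll\eps\ll\xi\ll\alpha$, and $D'$ is obtained from $D$ by deleting at most $\xi n$ edges at each vertex.

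\begin{lm}\label{lm:path}
Let $u\neq v$ be vertices and let $W$ be a set of at most $\xi n$ vertices. Then $D'$ contains a path of at most $9/\alpha$ forward edges from $u$ to $v$ with no internal vertex in $W$.
\end{lm}

\begin{proof}
Let $U_i:=X_i\setminus(Z\cup W\cup\{u,v\})$. Each $D'[U_i,U_{i+1}]$ is an $\alpha/2$-expander whose classes differ in size by at most $\alpha n/4$. Let $S\subseteq U_i$ be non-empty. Applying \eqref{eq:exp} to $S$ and its set of non-neighbours shows that the outneighbourhood of $S$ in $U_{i+1}$ is either all of $U_{i+1}$ or has size at least $|S|+\alpha n/4$.

Starting from a forward outneighbour of $u$ in $\bigcup_iU_i$, we therefore reach the whole of some $U_i$ within $4/\alpha$ steps. After three more steps we have reached all of $\bigcup_iU_i$, and this set contains a forward inneighbour of $v$.
\end{proof}

Let $Q$ be a linear forest whose edges join $A$ and $B$ but need not belong to $D$. We call $Q$ \emph{balanced} if, for every layer, the number of vertices of $X_i$ with no outedge in $Q$ equals the number of vertices of $Y_i$ with no inedge in $Q$. Adding a forward edge to a linear forest does not affect this property. Hence $Q$ is balanced if it consists of forward edges, $k^+$ edges of $C^+$, and $k^-$ edges of $C^-$.

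\begin{lm}\label{lm:extend}
Every balanced linear forest $Q$ on at most $\xi n$ vertices can be completed to a Hamilton cycle using forward edges of $D'$.
\end{lm}

\begin{proof}
Greedily extend each path which ends in $A$ by a forward edge to a new vertex, so that all paths end in $B$. In each odd layer, the vertices of $X_i$ with no outedge and those of $Y_i$ with no inedge induce a balanced $\alpha/2$-expander in $D'$. Add a perfect matching of each. A cycle in the resulting digraph would use an edge from $B$ to $A$, and would then follow the extended forest to a vertex with no outedge. So we have a spanning linear forest whose paths go from $A$ to $B$.

In each even layer, the ends of these paths again induce a balanced $\alpha/2$-expander. Most of the paths are single forward edges avoiding $Z$. If $t=4$, any one of these connects the two even layers. So Lemma~\ref{lm:close} applies.
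\end{proof}

\subsection{Constructing the absorber}

A \emph{gadget} consists of distinct vertices $u,v,x_1,x_2,x_3,z_1,z_2$ and the ten edges from $\{x_1,x_2,x_3\}$ to $\{u,v\}$ and from $\{u,v\}$ to $\{z_1,z_2\}$. We partition these edges into
\[E_0:=\{x_1u,\,x_2v\},\qquad E_1:=\{x_2u,\,uz_1,\,x_3v,\,vz_2\},\qquad E_2:=\{x_3u,\,uz_2,\,x_1v,\,vz_1\}.\]
To \emph{switch} the gadget is to interchange $u$ and $v$ in all three sets. The result is another partition of the same ten edges. Switching has the following effects.
\begin{enumerate}[label=(G\arabic*)]
\item If the edges of $E_0$ lie on different cycles of a $1$-factor, then these two cycles are merged.
\item A Hamilton cycle containing $E_1$ or $E_2$ remains a Hamilton cycle. Indeed, all its edges at $u$ and $v$ belong to the gadget, so $u$ and $v$ simply trade places.
\end{enumerate}

\begin{lm}[Absorber]\label{lm:absorber}
Let $1/n\ll\eps\ll\beta\ll1/b\ll\alpha$, let $V_1,\dots,V_b$ be as in Lemma~\ref{lm:blocks}, and let $j\in[b]$. Let $D'$ be obtained from $D$ by deleting at most $\beta n$ edges at each vertex, including at most $\beta k^\pm n/2$ edges of $C^\pm$ in total. Then there is $\cA\subseteq D'$, with at most $3k^\pm$ edges of $C^\pm$, for which the following hold.
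\begin{enumerate}[\rm(i)]
\item All in- and outdegrees of $\cA$ are $3$, except that the vertices of $A\cap V_j$ have outdegree $2$ and those of $B\cap V_j$ have indegree $2$.
\item If $M$ is any perfect matching from $A\cap V_j$ to $B\cap V_j$ which is edge-disjoint from $\cA$, then $\cA\cup M$ decomposes into three Hamilton cycles.
\end{enumerate}
\end{lm}

\begin{proof}
Choose $1/b\ll\xi\ll\alpha$ and write $B\cap V_j=\{y_1,\dots,y_m\}$, where $m\leq3n/b$. The constructions in Steps 1--3 involve fewer than $\xi n$ vertices altogether, including those of $V_j$.

\step1{Choosing backward edges}
Fix $j'\in\{2,3\}\setminus\{j\}$. By (B2) and since pools have maximum degree at most $\eps n$, we can greedily choose the following in $D'$: three edge-disjoint matchings $P_0^+,P_1^+,P_2^+\subseteq C^+$ of size $k^+$ inside $V_1$, and three edge-disjoint matchings $P_0^-,P_1^-,P_2^-\subseteq C^-$ of size $k^-$ inside $V_{j'}$. If $j=1$, redefine $P_0^+:=\emptyset$.

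\step2{Embedding the gadgets}
We choose $m-1$ vertex-disjoint gadgets, made of forward edges of $D'$, which avoid $V_j$ and the matchings from Step 1. Suppose that a set $W$ of at most $\xi n$ vertices must be avoided, and take $K:=\lceil8/\alpha^2\rceil$ vertices of $A\setminus W$. For each such vertex $u$, let $I_u$ and $O_u$ be its forward in- and outneighbourhoods in $D'-W$. The $K$ sets $I_u\times O_u\subseteq B\times B$ each have size at least $\alpha^2n^2/4$, so their sizes sum to at least $2n^2$. Hence two of them share at least $n^2/K^2>5n$ elements. The corresponding vertices have at least five common inneighbours and five common outneighbours, which gives the next gadget.

\step3{Connecting the gadgets}
By Lemma~\ref{lm:path}, we can choose vertex-disjoint paths $Q_1,\dots,Q_m$ of forward edges of $D'$ as follows. The path $Q_i$ starts at $y_i$, passes through the edge $x_2v$ of gadget $i-1$ (if $i>1$), and then passes through the edge $x_1u$ of gadget $i$ (if $i<m$). Its other vertices avoid $V_j$, the gadgets, and the matchings from Step 1.

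\step4{Extending to Hamilton cycles}
Let $M^*$ be an auxiliary perfect matching from $A\cap V_j$ to $B\cap V_j$, whose edges are not regarded as edges of $D$. Put
\[L_0:=M^*\cup Q_1\cup\dots\cup Q_m\cup P_0^+\cup P_0^-.\]
For $r\in\{1,2\}$, let $L_r$ consist of $P_r^+$, $P_r^-$, and the sets $E_r$ of all the gadgets. Then $L_0,L_1,L_2$ are edge-disjoint linear forests, and $L_1,L_2$ are balanced. So is $L_0$. Indeed, if $j\neq1$, then $M^*$ covers equally many vertices of $X_i$ and $Y_i$ for odd $i$, and $P_0^+$ removes the excess. If $j=1$, then $M^*$ covers $V_1$, and the parts in all other blocks are balanced. In both cases, $P_0^-$ removes the excess of the even layers.

Apply Lemma~\ref{lm:extend} three times, each time avoiding the other forests and the cycles already found. This gives edge-disjoint Hamilton cycles $H_r\supseteq L_r$ for $r\in\{0,1,2\}$. Let $\cA:=(H_0\setminus M^*)\cup H_1\cup H_2$. Then (i) holds, as does the bound on pool edges.

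\step5{Absorbing a matching}
Let $M$ be as in (ii). Then $F:=(H_0\setminus M^*)\cup M$ is a $1$-factor. Each of its cycles uses an edge of $M$, and therefore contains some $Q_i$. While $F$ has more than one cycle, choose $i<m$ such that $V(Q_i)$ and $V(Q_{i+1})$ lie on different cycles, and switch gadget $i$ in $F,H_1,H_2$.

By (G1), this merges the two cycles. Since cycles are only ever merged, each $V(Q_i)$ stays on one cycle and no gadget is chosen twice. By (G2), $H_1$ and $H_2$ remain Hamilton cycles. We end with three Hamilton cycles which decompose $\cA\cup M$.
\end{proof}

\section{The Hamilton decomposition: proof of Theorem~\ref{thm:frame}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
Fix constants, with $b\in\mathbb N$, such that
\[1/n_0\ll\eps\ll\varphi_0\ll\gamma_0\ll\varphi_1\ll\gamma_1\ll\varphi_2\ll\gamma_2\ll\beta\ll1/b\ll\alpha.\]
Let $\rho\geq\alpha n$ be the degree of $D$, and define
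\[d_i:=\lceil\gamma_in\rceil\quad(i=0,1,2),\qquad s:=d_2-d_1+2d_0,\qquad\ell:=\rho-d_1-3bs.\]
Let $V_1,\dots,V_b$ be given by Lemma~\ref{lm:blocks}, and let $(X^1,Y^1),\dots,(X^h,Y^h)$ be the block splitting.

\step1{Reserving flexible graphs}
By (B1), (B2), and Lemma~\ref{lm:reserve}, there is a $d_2$-regular graph $\Gamma_2\subseteq D[A,B]$ which is $\varphi_2$-flexible for the block splitting. Every edge of $\Gamma_2$ lies inside a block. Applying Lemma~\ref{lm:reserve} to $D[A,B]\setminus\Gamma_2$ gives a $d_0$-regular graph $\Gamma_0$ which is $\varphi_0$-flexible for the trivial splitting.

For each $j<h$, choose $w_j\in Y^j\setminus Z$. If part $j$ lies in layer $i$, then part $j+1$ lies in layer $i+2$. So (F1) and (B3) show that $w_j$ has at least $\beta n/2$ forward outneighbours in $X^{j+1}\setminus Z$. Obtain $H$ from $D[B,A]$ by deleting all other outedges of each $w_j$. Then every perfect matching of $H$ links the block splitting. By Lemma~\ref{lm:stable}, the even layers induce $\beta/6$-expanders in $H$, and at most $h\eps n$ edges of $C^-$ have been deleted. So Lemma~\ref{lm:reserve} gives a $d_1$-regular graph $\Gamma_1\subseteq H$ which is $\varphi_1$-flexible for the trivial splitting.

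\step2{Reserving absorbers}
Apply Lemma~\ref{lm:absorber} repeatedly to obtain $s$ absorbers for each block, edge-disjoint from one another and from $\Gamma_0,\Gamma_1,\Gamma_2$. This is possible because, at every stage, we have reserved at most $2(d_0+d_1+d_2)+6bs\leq\beta n$ edges at each vertex and at most $(d_0+d_1+d_2+3bs)k^\pm\leq\beta k^\pm n/2$ edges of $C^\pm$. Let $\cA$ be the union of the absorbers. By Lemma~\ref{lm:absorber}(i), $\cA[B,A]$ is $3bs$-regular and $\cA[A,B]$ is $(3b-1)s$-regular.

\step3{Approximate decomposition}
Let
\[G^-:=D[B,A]\setminus(\Gamma_1\cup\cA)\quad\text{and}\quad G^+:=D[A,B]\setminus(\Gamma_2\cup\cA).\]
Then $G^-$ is $\ell$-regular and, by Fact~\ref{fact:exp}(i), $\alpha/2$-flexible for the trivial splitting. The graph $G^+$ is $(\ell+2d_0)$-regular and contains $\Gamma_0$. Decompose $G^-$ by Lemma~\ref{lm:link}, and complete the resulting matchings to edge-disjoint Hamilton cycles by Lemma~\ref{lm:approx}. These cycles cover $G^-$ and leave a $2d_0$-regular $\varphi_0/6$-flexible graph $L\subseteq G^+$.

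\step4{Moving the leftover into the blocks}
Decompose $L$ into $2d_0$ linking perfect matchings by Lemma~\ref{lm:link}. Using Lemma~\ref{lm:complete}(i), complete them one by one to Hamilton cycles with unused edges of $\Gamma_1$. Since $\gamma_0\ll\varphi_1$, the unused part of $\Gamma_1$ stays $\varphi_1/2$-flexible.

By K\"onig's theorem, the rest of $\Gamma_1$ decomposes into $d_1-2d_0$ perfect matchings. By Step 1, each of them links the block splitting. Using Lemma~\ref{lm:complete}(i) again, complete them one by one to Hamilton cycles with unused edges of $\Gamma_2$. Since $\gamma_1\ll\varphi_2$, the unused part of $\Gamma_2$ stays $\varphi_2/2$-flexible.

\step5{Absorbing the leftover}
The uncovered edges of $D$ now form $\cA$ together with a regular subgraph of $\Gamma_2$ of degree $d_2-(d_1-2d_0)=s$. Every edge of this subgraph lies inside a block. By K\"onig's theorem, its edges in $V_j$ split into $s$ perfect matchings from $A\cap V_j$ to $B\cap V_j$. Pair these with the $s$ absorbers for $V_j$. By Lemma~\ref{lm:absorber}(ii), each pair decomposes into three Hamilton cycles. Together with the cycles from Steps 3 and 4, these form a Hamilton decomposition of $D$.
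\end{proof}

\begin{thebibliography}{99}

\bibitem{DeB} L.~DeBiasio. Inheritance of expansion and oriented Hamilton cycles in robust expanders: a regularity-free proof. arXiv:2610.09072, 2026.

\bibitem{DLPPS} F.~Di Braccio, J.~Lada, V.~Patel, Y.~Pehova, and J.~Skokan. Hamilton decompositions of regular tripartite tournaments. arXiv:2507.12460, 2025.

\bibitem{Ego} G.~P. Egorychev. The solution of van der Waerden's problem for permanents. \emph{Adv. Math.}, 42:299--305, 1981.

\bibitem{Fal} D.~I. Falikman. Proof of the van der Waerden conjecture regarding the permanent of a doubly stochastic matrix. \emph{Math. Notes}, 29:475--479, 1981.

\bibitem{FK} A.~Frieze and M.~Krivelevich. On packing Hamilton cycles in $\varepsilon$-regular graphs. \emph{J. Combin. Theory Ser. B}, 94:159--172, 2005.

\bibitem{GGKLO} A.~Gir\~ao, B.~Granet, D.~K\"uhn, A.~Lo, and D.~Osthus. Path decompositions of tournaments. \emph{Proc. Lond. Math. Soc.}, 126:429--517, 2023.

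\bibitem{GGR} O.~Goldreich, S.~Goldwasser, and D.~Ron. Property testing and its connection to learning and approximation. \emph{J. ACM}, 45:653--750, 1998.

\bibitem{Granet} B.~Granet. Hamilton decompositions of regular bipartite tournaments. arXiv:2209.02988, 2022.

\bibitem{Hilton} A.~J.~W. Hilton. Hamiltonian decompositions of complete graphs. \emph{J. Combin. Theory Ser. B}, 36:125--134, 1984.

\bibitem{Jackson} B.~Jackson. Long paths and cycles in oriented graphs. \emph{J. Graph Theory}, 5:145--157, 1981.

\bibitem{KO} D.~K\"uhn and D.~Osthus. Hamilton decompositions of regular expanders: a proof of Kelly's conjecture for large tournaments. \emph{Adv. Math.}, 237:62--146, 2013.

\bibitem{KOapp} D.~K\"uhn and D.~Osthus. Hamilton decompositions of regular expanders: applications. \emph{J. Combin. Theory Ser. B}, 104:1--27, 2014.

\bibitem{KOT} D.~K\"uhn, D.~Osthus, and A.~Treglown. Hamiltonian degree sequences in digraphs. \emph{J. Combin. Theory Ser. B}, 100:367--380, 2010.

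\bibitem{LP} A.~Liebenau and Y.~Pehova. An approximate version of Jackson's conjecture. \emph{Combin. Probab. Comput.}, 29:886--899, 2020.

\bibitem{LoP} A.~Lo and V.~Patel. Hamilton cycles in sparse robustly expanding digraphs. \emph{Electron. J. Combin.}, 25(3):P3.44, 2018.

\end{thebibliography}

\end{document}
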